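# Averaging for stochastic perturbations of linear conservative systems: a short proof by Euler's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the Huang–Kuksin averaging theorem. The oscillating equation and the effective equation are both approximated by Euler schemes, uniformly in the small parameter. The schemes have Gaussian steps, whose means and covariances converge by the definition of the averages. No compactness argument or martingale problem is needed. The proof treats additive and state-dependent noise together, and removes the growth, moment, non-degeneracy and smoothness assumptions of the original theorem.

## 1. The theorem

Let $A$ be a real $D\times D$ matrix with purely imaginary spectrum and no Jordan blocks. Choose coordinates in which $A$ is skew-symmetric, so that $U_s=e^{sA}$ is orthogonal. Let $P:\mathbb R^D\to\mathbb R^D$ and $\mathcal B:\mathbb R^D\to\mathbb R^{D\times N}$ be locally Lipschitz. In slow time, the system of Huang and Kuksin [HK] is

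$$
dv^\varepsilon+\varepsilon^{-1}Av^\varepsilon\,dt=P(v^\varepsilon)\,dt+\mathcal B(v^\varepsilon)\,dW,\qquad v^\varepsilon(0)=v_0, \tag{1}
$$

where $0<\varepsilon\le1$ and $W$ is a standard Wiener process. Its interaction representation $X^\varepsilon(t)=U_{t/\varepsilon}v^\varepsilon(t)$ solves

$$
dX^\varepsilon=b(t/\varepsilon,X^\varepsilon)\,dt+\sigma(t/\varepsilon,X^\varepsilon)\,dW, \tag{2}
$$

with $b(s,x)=U_sP(U_{-s}x)$ and $\sigma(s,x)=U_s\mathcal B(U_{-s}x)$.

Write $\mathsf Mg=\lim_{L\to\infty}L^{-1}\int_0^Lg(s)\,ds$, and put

$$
\bar b(x)=\mathsf M\,b(\cdot,x),\qquad \bar\sigma(x)=\big(\mathsf M\,\sigma\sigma^\top(\cdot,x)\big)^{1/2}.
$$

The *effective equation*, driven by a standard Wiener process $\overline W$ in $\mathbb R^D$, is

$$
dX^0=\bar b(X^0)\,dt+\bar\sigma(X^0)\,d\overline W,\qquad X^0(0)=v_0. \tag{3}
$$

Fix $T>0$. We write $\|X\|=\sup_{0\le t\le T}|X(t)|$, and $\Rightarrow$ for convergence in law. Matrices carry the Hilbert–Schmidt norm, and balls are centred at $0$.

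**Theorem 1.** *The coefficients $\bar b$ and $\bar\sigma$ exist and are locally Lipschitz. Suppose that the solutions of (1) exist on $[0,T]$ and that*

$$
\lim_{r\to\infty}\ \limsup_{\varepsilon\to0}\ \mathbf P(\|v^\varepsilon\|>r)=0. \tag{4}
$$

*Then (3) has a strong solution on $[0,T]$, unique pathwise and in law, and $X^\varepsilon\Rightarrow X^0$ in $C([0,T],\mathbb R^D)$ as $\varepsilon\to0$.*

This contains the main theorem of [HK], Theorem 4.7, and its extension to state-dependent noise, Theorem 8.2. Both assume a moment bound on $\|v^\varepsilon\|$ that is uniform in $\varepsilon$, and this gives (4) by Chebyshev's inequality.

Theorem 4.7 is written in complex coordinates, with $A=\operatorname{diag}(i\lambda_k)$ and a constant complex matrix $\mathcal B=\Psi$. Real transposition is then Hermitian conjugation, so $\sigma\sigma^\top$ has entries $e^{i(\lambda_k-\lambda_j)s}(\Psi\Psi^*)_{kj}$. Their means are $(\Psi\Psi^*)_{kj}\mathbf 1_{\lambda_k=\lambda_j}$. Hence $\bar b$ and $\bar\sigma$ are exactly the effective drift $\langle\!\langle P\rangle\!\rangle$ and dispersion $B$ of [HK].

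## 2. Previous work and what is new

Averaging in law for Itô equations goes back to Khasminskii [Kh]. The proof in [HK] follows his martingale method and has five parts:

1. Hölder estimates and Prokhorov's theorem give limit points in path space (Lemma 2.2).
2. A deterministic averaging lemma from [JKW] is used to estimate an oscillatory integral along the random solution (Lemmas 3.2, 3.3 and 4.3).
3. Two passages to the limit, using uniform integrability, show that the limit points solve a martingale problem (Lemmas 4.4 and 4.6).
4. The martingale representation theorem produces a weak solution.
5. The Yamada–Watanabe theorem identifies the limit.

For state-dependent noise the proof is sketched, and $\mathcal B$ must be uniformly non-degenerate or $C^2$. Guo, Kuksin and Liu [GKL] keep these conditions and refer to [HK] for the proof. Vrkoč [V] and Kamenskii, Mellah and Raynaud de Fitte [KMR] prove related theorems for globally Lipschitz evolution equations in Hilbert space.

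**What is new.**

- **The proof.** The five parts above are replaced by one Gronwall estimate, the continuity of a finite recursion, and a cut-off. Averaging is performed only at a fixed point $x$, never along a solution. Global existence and uniqueness in law for (3) are by-products.
- **The hypotheses.** Polynomial growth is dropped. The moment bounds are replaced by (4), which is necessary for the conclusion. The matrix $\mathcal B$ may be both degenerate and merely locally Lipschitz.

**Credit for the ingredients.** Freezing the state on short intervals is Khasminskii's device, and Step 1 below is the usual Euler–Maruyama estimate. As I recall it, Vrkoč's argument also compares Gaussian laws on a time partition. I do not claim that idea as new, nor continuous-dependence statements like Proposition 3. The bound for $\bar\sigma$ in Lemma 2 is a crude form of the Araki–Yamagami inequality [AY], and is proved here directly.

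## 3. The proof

We use only the following textbook facts.

- **Itô's theorem** [KS, §5.2]. An equation with continuous coefficients, locally Lipschitz in $x$ uniformly in $t$, has a pathwise unique strong solution up to its explosion time. There is no explosion if the coefficients are bounded. Changing the coefficients outside a ball does not change the solution before it reaches the boundary. We put $\|X\|=\infty$ if $X$ explodes by time $T$.
- **The moment inequality** $\mathbf E\sup_{t\le T}|\int_0^tG\,dW|^p\le C\,\mathbf E(\int_0^T|G|^2ds)^{p/2}$, for $p=2,4$ [KS, §3.3].
- **The portmanteau theorem** [D, §§11.1, 11.3]. Convergence in law can be tested on bounded Lipschitz functions. It implies $\mathbf P(X^0\in O)\le\liminf\mathbf P(X^\varepsilon\in O)$ for open sets $O$.
- **Weierstrass's approximation theorem.** Applied to $\sqrt t$, it also shows that the square root is continuous on positive semidefinite matrices.

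### 3.1. The averaged coefficients

**Lemma 2.** *For each $x$, the averages of $b(\cdot,x)$ and $\sigma\sigma^\top(\cdot,x)$ over $[\theta,\theta+L]$ converge as $L\to\infty$, uniformly in $\theta$, to limits independent of $\theta$. The functions $\bar b$ and $\bar\sigma$ are locally Lipschitz.*

*Proof.* Both functions of $s$ have the form $F(U_s)$, with $F$ continuous on the compact set of orthogonal matrices. If $F$ is a polynomial, then $F(U_s)$ is a finite sum of terms $ce^{i\lambda s}$ with real $\lambda$, and the first claim is clear. The general case follows by uniform approximation.

Suppose that $P$ and $\mathcal B$ are $K$-Lipschitz on a ball. Then so are $b(s,\cdot)$ and $\sigma(s,\cdot)$, and hence $\bar b$. For additive noise $\bar\sigma$ is constant, and the proof ends here.

In general, take $x,x'$ in the ball and put $S=\sigma(\cdot,x)$, $S'=\sigma(\cdot,x')$. Take unit eigenvectors $\bar\sigma(x)e=\alpha e$ and $\bar\sigma(x')e'=\alpha'e'$. Then $\mathsf M|S^\top e|^2=\alpha^2$ and $\mathsf M|S'^\top e'|^2=\alpha'^2$. By Cauchy–Schwarz, applied on $[0,L]$ before letting $L\to\infty$,

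$$
|\alpha^2-\alpha'^2|\,|e^\top e'|
=\big|\mathsf M\,e^\top\big[S(S-S')^\top+(S-S')S'^\top\big]e'\big|
\le(\alpha+\alpha')K|x-x'|.
$$

Therefore

$$
|e^\top(\bar\sigma(x)-\bar\sigma(x'))e'|=|\alpha-\alpha'|\,|e^\top e'|\le K|x-x'|,
$$

the case $\alpha=\alpha'=0$ being trivial. Letting $e$ and $e'$ run over orthonormal eigenbases gives $|\bar\sigma(x)-\bar\sigma(x')|\le DK|x-x'|$. ∎

### 3.2. Convergence

For $0\le\varepsilon\le1$, consider equations on $[0,T]$ with continuous coefficients,

$$
dX^\varepsilon=b_\varepsilon(t,X^\varepsilon)\,dt+\sigma_\varepsilon(t,X^\varepsilon)\,dW,\qquad X^\varepsilon(0)=x_\varepsilon .
$$

The filtered probability space and the Wiener process, including its dimension, may depend on $\varepsilon$. The limit $\varepsilon\to0$ may also be taken along a sequence.

**Proposition 3.** *Assume that $x_\varepsilon\to x_0$ and that:*

*(a) on each ball, $b_\varepsilon$ and $\sigma_\varepsilon$ are bounded and Lipschitz in $x$, uniformly in $\varepsilon$ and $t$;*

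*(b) for all $t$ and $x$, as $\varepsilon\to0$,*

$$
\int_0^tb_\varepsilon(s,x)\,ds\to\int_0^tb_0(s,x)\,ds,\qquad
\int_0^t\sigma_\varepsilon\sigma_\varepsilon^\top(s,x)\,ds\to\int_0^t\sigma_0\sigma_0^\top(s,x)\,ds;
$$

*(c) $X^\varepsilon$ exists on $[0,T]$ for $\varepsilon>0$, and $p(r):=\limsup_{\varepsilon\to0}\mathbf P(\|X^\varepsilon\|>r)\to0$ as $r\to\infty$.*

*Then $X^0$ exists on $[0,T]$, and $X^\varepsilon\Rightarrow X^0$ in $C([0,T],\mathbb R^D)$.*

*Proof.* In Steps 1 and 2, assume that all coefficients are bounded by $K$ and $K$-Lipschitz on the whole of $\mathbb R^D$. Constants $C$ depend only on $K$, $T$ and $D$.

**Step 1. Freeze the state, but not the time.** Let $h=T/n$ and $I_k=[kh,(k+1)h]$ for $0\le k<n$. For each $\varepsilon\ge0$, define $Y_0=x_\varepsilon$ and

$$
Y_{k+1}=Y_k+\int_{I_k}b_\varepsilon(s,Y_k)\,ds+\int_{I_k}\sigma_\varepsilon(s,Y_k)\,dW(s). \tag{5}
$$

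Let $\widehat Y^\varepsilon$ be the polygonal path through the points $(kh,Y_k)$. We claim that

$$
\mathbf E\|X^\varepsilon-\widehat Y^\varepsilon\|\le Ch^{1/4}\qquad\text{for all }\varepsilon\ge0. \tag{6}
$$

Write $X=X^\varepsilon$ and put

$$
\omega=\max_k\sup_{s\in I_k}|X(s)-X(kh)|,\qquad \Delta_k=\omega+\max_{j\le k}|X(jh)-Y_j|.
$$

Bound the maximum in $\omega^4$ by the sum over $k$. The moment inequality with $p=4$ gives $\mathbf E\omega^4\le Cn(h^4+h^2)\le Ch$.

For $s\in I_j$ we have $|X(s)-Y_j|\le\Delta_j$. Sum (5) and subtract it from the equation for $X$. Cauchy–Schwarz for the drift and the moment inequality with $p=2$ for the noise give

$$
\mathbf E\Delta_k^2\le2\mathbf E\omega^2+C\sum_{j<k}\int_{I_j}\mathbf E|X(s)-Y_j|^2ds
\le Ch^{1/2}+Ch\sum_{j<k}\mathbf E\Delta_j^2 .
$$

By the discrete Gronwall inequality, $\mathbf E\Delta_n^2\le Ch^{1/2}$. For $s\in I_k$, both $Y_k$ and $Y_{k+1}$ lie within $2\Delta_n$ of $X(s)$. So $\|X-\widehat Y^\varepsilon\|\le2\Delta_n$, which proves (6).

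**Step 2. The frozen steps are Gaussian.** Fix $n$. Given the past up to time $kh$, with $Y_k=x$, the integrands in (5) are deterministic. So $Y_{k+1}-Y_k$ is conditionally Gaussian, with mean and covariance

$$
m_k^\varepsilon(x)=\int_{I_k}b_\varepsilon(s,x)\,ds,\qquad c_k^\varepsilon(x)=\int_{I_k}\sigma_\varepsilon\sigma_\varepsilon^\top(s,x)\,ds .
$$

Take independent standard Gaussian vectors $\xi_0,\dots,\xi_{n-1}$ in $\mathbb R^D$, the same for all $\varepsilon$. Then $(Y_0,\dots,Y_n)$ has the same law as the sequence

$$
Z_0^\varepsilon=x_\varepsilon,\qquad Z_{k+1}^\varepsilon=Z_k^\varepsilon+m_k^\varepsilon(Z_k^\varepsilon)+c_k^\varepsilon(Z_k^\varepsilon)^{1/2}\xi_k .
$$

The functions $m_k^\varepsilon$ and $c_k^\varepsilon$ are Lipschitz uniformly in $\varepsilon$. By (b), they converge pointwise to $m_k^0$ and $c_k^0$. Since the square root is continuous, induction on $k$ gives $Z_k^\varepsilon\to Z_k^0$ for every value of $(\xi_0,\dots,\xi_{n-1})$.

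Let $f$ be a bounded $1$-Lipschitz function on path space. Dominated convergence gives $\mathbf Ef(\widehat Y^\varepsilon)\to\mathbf Ef(\widehat Y^0)$. Hence, by (6),

$$
\limsup_{\varepsilon\to0}|\mathbf Ef(X^\varepsilon)-\mathbf Ef(X^0)|\le2Ch^{1/4}.
$$

Letting $n\to\infty$ gives $X^\varepsilon\Rightarrow X^0$.

**Step 3. Remove the global bounds.** Fix $r>0$, and let $\pi$ be the nearest-point projection onto the closed ball of radius $r+1$. Let $\widetilde X^\varepsilon$ solve the equation with coefficients $b_\varepsilon(t,\pi x)$ and $\sigma_\varepsilon(t,\pi x)$, with the same noise and initial point as $X^\varepsilon$. These coefficients are uniformly bounded and Lipschitz, and satisfy (b). By Steps 1 and 2, $\widetilde X^\varepsilon\Rightarrow\widetilde X^0$.

For every $\varepsilon\ge0$, the events $\{\|X^\varepsilon\|\le r\}$ and $\{\|\widetilde X^\varepsilon\|\le r\}$ coincide almost surely, and the two processes are equal on them. The set $\{w:\|w\|>r\}$ is open, so

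$$
\mathbf P(\|X^0\|>r)\le\liminf_{\varepsilon\to0}\mathbf P(\|X^\varepsilon\|>r)\le p(r). \tag{7}
$$

Since $p(r)\to0$, the process $X^0$ does not explode by time $T$.

Now let $f$ be continuous with $|f|\le1$. For every $\varepsilon\ge0$, replacing $X^\varepsilon$ by $\widetilde X^\varepsilon$ changes $\mathbf Ef(X^\varepsilon)$ by at most $2\mathbf P(\|X^\varepsilon\|>r)$. Therefore

$$
\limsup_{\varepsilon\to0}|\mathbf Ef(X^\varepsilon)-\mathbf Ef(X^0)|\le4p(r).
$$

Let $r\to\infty$. ∎

### 3.3. Proof of Theorem 1

Apply Proposition 3 to equation (2) for $\varepsilon>0$ and to equation (3) for $\varepsilon=0$. Condition (a) follows from the orthogonality of $U_s$ and Lemma 2. Condition (b) holds because $\int_0^tg(s/\varepsilon)\,ds\to t\,\mathsf Mg$ whenever $\mathsf Mg$ exists. Condition (c) is (4), since $|X^\varepsilon|=|v^\varepsilon|$.

So the pathwise unique strong solution of (3) exists on $[0,T]$, and $X^\varepsilon\Rightarrow X^0$. The proposition applies to a solution of (3) on any probability space. Thus every weak solution has the same law, namely the limit of the laws of $X^\varepsilon$. ∎

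## 4. Consequences

The proof of Theorem 1 is complete. This section shows that the uniform and long-time versions in [HK] also follow quickly, for every locally Lipschitz $\mathcal B$.

First, integrating (7) against $q r^{q-1}dr$ and using Fatou's lemma gives $\mathbf E\|X^0\|^q\le\liminf_{\varepsilon\to0}\mathbf E\|v^\varepsilon\|^q$ for every $q>0$. So the limit inherits any moment bounds, as in [HK, Remark 4.8].

For random variables, or their laws, let

$$
\rho(X,X')=\sup\{|\mathbf Ef(X)-\mathbf Ef(X')|:\ \sup|f|+\operatorname{Lip}f\le1\}.
$$

This distance metrizes convergence in law [D, §11.3]. Let $X_x^0$ solve (3) from $x$. Let $X_x^{\varepsilon,\theta}$ solve (2) from $x$, with $t/\varepsilon$ replaced by $\theta+t/\varepsilon$. Thus $X_x^{\varepsilon,\theta}(t)=U_{\theta+t/\varepsilon}v^\varepsilon(t)$, where $v^\varepsilon(0)=U_{-\theta}x$.

**Corollary 4.** *Suppose that (1) is solvable on $[0,T]$ for all $v_0$, and that $\mathbf P(\|v^\varepsilon\|>r)\to0$ as $r\to\infty$, uniformly in $\varepsilon$ and in $v_0$ from any ball. Then the law of $X_x^0$ is continuous in $x$, and for every $R$,*

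$$
\delta_{R,T}(\varepsilon):=\sup_{\theta\in\mathbb R,\ |x|\le R}\rho(X_x^{\varepsilon,\theta},X_x^0)\to0\qquad\text{as }\varepsilon\to0 .
$$

*Moreover, $X^\varepsilon\Rightarrow X^0$ for random initial data that are independent of the noise and satisfy $X^\varepsilon(0)\Rightarrow X^0(0)$.*

*Proof.* Take $\varepsilon_j\to0$, arbitrary $\theta_j$, and $x_j\to x$. Proposition 3 and the uniformity in Lemma 2 give $X_{x_j}^{\varepsilon_j,\theta_j}\Rightarrow X_x^0$. Proposition 3 also gives $X_{x_j}^0\Rightarrow X_x^0$, with (c) supplied by (7). Since closed balls are compact, the first two claims follow.

Consequently, for bounded Lipschitz $f$, the uniformly bounded functions $x\mapsto\mathbf Ef(X_x^{\varepsilon,0})$ converge locally uniformly to the continuous function $x\mapsto\mathbf Ef(X_x^0)$. Integrating against the initial laws proves the last claim. ∎

This contains Amplification 4.9 and Proposition 4.12 of [HK].

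For the long-time results, assume the hypothesis of Corollary 4 for every $T$. Fix $v_0$, and assume also that

$$
\eta(R):=\sup_{0<\varepsilon\le1,\ t\ge0}\mathbf P(|v^\varepsilon(t)|>R)\to0\qquad\text{as }R\to\infty .
$$

Both assumptions follow from the moment bound in [HK, Assumption 5.1].

**Corollary 5** (contains [HK, Theorem 7.4]). *Suppose that there is a probability measure $\mu^0$ such that, for every $R$,*

$$
\gamma_R(T):=\sup_{|x|\le R}\rho(X_x^0(T),\mu^0)\to0\qquad\text{as }T\to\infty .
$$

*Then $\sup_{t\ge0}\rho(X^\varepsilon(t),X^0(t))\to0$ as $\varepsilon\to0$.*

*Proof.* Let $R\ge|v_0|$. For $t\le T$, the distance is at most $\delta_{R,T}(\varepsilon)$. For $t\ge T$, use the Markov property at time $t-T$, with $\theta=(t-T)/\varepsilon$. It gives

$$
\rho(X^\varepsilon(t),\mu^0)\le\delta_{R,T}(\varepsilon)+\gamma_R(T)+2\eta(R).
$$

Letting $\varepsilon\to0$ at fixed $t$ gives $\rho(X^0(t),\mu^0)\le\gamma_R(T)+2\eta(R)$. Hence

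$$
\sup_{t\ge0}\rho(X^\varepsilon(t),X^0(t))\le\delta_{R,T}(\varepsilon)+2\gamma_R(T)+4\eta(R).
$$

Let $\varepsilon\to0$, then $T\to\infty$, then $R\to\infty$. ∎

**Corollary 6** (contains [HK, Theorem 5.5]). *Suppose that $v^\varepsilon(t)$ converges in law, as $t\to\infty$, to a stationary measure $\mu^\varepsilon$ of (1). Suppose also that (3) has a unique stationary measure $\mu^0$. Then $\mu^\varepsilon\Rightarrow\mu^0$, and $\mu^0$ is invariant under all $U_\theta$. The stationary solutions of (1), in the interaction representation, converge in law to the stationary solution of (3).*

*Proof.* Since $\mu^\varepsilon\{|x|>R\}\le\eta(R)$, every sequence $\varepsilon\to0$ has a subsequence along which $\mu^\varepsilon$ converges to a probability measure $\mu$. Start $v^\varepsilon$ from $\mu^\varepsilon$ and $X^0$ from $\mu$. By Corollary 4, $X^\varepsilon\Rightarrow X^0$ on every $[0,T]$ along this subsequence.

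The law of $X^\varepsilon(t)$ is the image measure $U_{t/\varepsilon}\mu^\varepsilon$. Taking $t=\varepsilon\theta$ and passing to the limit gives $\mu=U_\theta\mu$ for all $\theta\ge0$, and hence for all $\theta$. As $U_\theta$ is an isometry, it follows that

$$
\rho(X^\varepsilon(t),\mu)=\rho(\mu^\varepsilon,\mu)\to0\qquad\text{for every }t.
$$

So $X^0(t)$ has law $\mu$ for all $t$. Thus $\mu=\mu^0$, whichever subsequence was chosen. ∎

## References

[AY] H. Araki and S. Yamagami, An inequality for Hilbert–Schmidt norm, *Comm. Math. Phys.* 81 (1981), 89–96.

[D] R. M. Dudley, *Real Analysis and Probability*, Cambridge University Press, 2002.

[GKL] J. Guo, S. Kuksin and Z. Liu, On the averaging theorems for stochastic perturbation of conservative linear systems, arXiv:2504.04379.

[HK] G. Huang and S. B. Kuksin, Averaging and mixing for stochastic perturbations of linear conservative systems, *Russian Math. Surveys* 78 (2023), 585–633. Numbering follows arXiv:2206.00605.

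[JKW] W. Jian, S. B. Kuksin and Y. Wu, Krylov–Bogolyubov averaging, *Russian Math. Surveys* 75 (2020), 427–444.

[Kh] R. Z. Khasminskii, On the averaging principle for Itô stochastic differential equations (in Russian), *Kybernetika* 4 (1968), 260–279.

[KMR] M. Kamenskii, O. Mellah and P. Raynaud de Fitte, Weak averaging of semilinear stochastic differential equations with almost periodic coefficients, *J. Math. Anal. Appl.* 427 (2015), 336–364. Corrected version: arXiv:1210.7412.

[KS] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.

[V] I. Vrkoč, Weak averaging of stochastic evolution equations, *Math. Bohem.* 120 (1995), 91–111.
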